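\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\ep}{\varepsilon}

\title{\bf Lagrangians of complex algebraic hypersurfaces\\ through branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D. Gayet proved that, given a compact smooth hypersurface $\cL\subset\R^n$, every smooth complex hypersurface of $\C P^n$ of large degree $d$ contains at least $cd^n$ disjoint Lagrangian submanifolds diffeomorphic to $\cL$. His proof is probabilistic, as is a later and simpler one by M. Ancona. We give a short proof with no probability and no asymptotic analysis: one copy of $\cL$ is pulled back by a branched covering, and its preimages are moved into the given hypersurface by symplectic parallel transport. This yields $\lfloor d/m\rfloor^n$ copies, where $m$ is the degree of an equation for $\cL$ (Theorem~\ref{main}). The argument also proves the general statement, for vector bundles over any projective manifold (Theorem~\ref{general}). In a last section, not needed for these results, we give a short proof of Gayet's local probabilistic theorem, with a polynomial bound in place of an exponential one (Theorem~\ref{local}).
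\end{abstract}

Keywords: Lagrangian submanifold, complex projective hypersurface, branched covering, Chebyshev polynomial, symplectic parallel transport.

\textsc{Mathematics subject classification 2020}: 53D12, 32Q15, 14P25, 60D05.

\tableofcontents

\section{Introduction}

\subsection{Many Lagrangians of a given type}

A smooth plane curve of degree $d$ carries about $d^2/2$ disjoint circles which are independent in homology. In higher dimension, a smooth hypersurface $Z\subset\C P^n$ of degree $d$ is symplectic for the Fubini--Study form $\omega_{FS}$, and Lagrangian submanifolds play the part of the circles. Since $\dim H_*(Z,\R)\sim d^n$ as $d\to\infty$, one may hope to find of the order of $d^n$ disjoint ones.

\paragraph{The main result.}
D. Gayet~\cite[Theorem 1.1]{G} showed that this is possible, even with prescribed topology. Our purpose is to give an elementary proof of his theorem, in the following explicit form.

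\begin{theorem}\label{main}
Let $n\geq1$ and let $\cL\subset\R^n$ be a compact smooth hypersurface, possibly disconnected. There is an integer $m\geq 1$ such that every smooth complex hypersurface $Z\subset\C P^n$ of degree $d\geq m$ contains $\lfloor d/m\rfloor^n$ pairwise disjoint Lagrangian submanifolds diffeomorphic to $\cL$. In particular, if $0<c<m^{-n}$ and $d$ is large enough, $Z$ contains at least $c\dim H_*(Z,\R)$ of them.
\end{theorem}

One can take for $m$ the degree of any real polynomial having a copy of $\cL$ among the compact regular components of its real zero set. The order $d^n$ is optimal when the components of $\cL$ have non-zero Euler characteristic, see~\cite[Corollary 1.2]{G}.

\paragraph{Earlier proofs and related results.}
\begin{itemize}
\item The proof in~\cite{G} shows that a random hypersurface contains a copy of $\cL$ in a given ball of radius $1/\sqrt d$, with probability bounded from below. It combines the barrier method of~\cite{GW} with a quantitative Moser theorem. A deterministic proof is announced there, which uses the Donaldson--Auroux method and the same quantitative theorem.
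\item The simplest earlier proof that we know is due to M. Ancona~\cite{A}. He avoids the quantitative Moser theorem by finding a real hypersurface with $cd^n$ real components of the desired type. This hypersurface is again random. Its existence rests on H\"ormander's asymptotics for the spectral function, on a convergence theorem for Gaussian fields, and on the description of the support of the limit field; see also~\cite{LS}. As he points out, the method only applies to varieties defined over $\R$.
\item Large families of Lagrangian spheres come from the nodal hypersurfaces of S. V. Chmutov~\cite[p.~419]{AGV}. Spheres and tori were constructed by G. Mikhalkin~\cite{Mi}.
\end{itemize}

\subsection{Sections of vector bundles}

Following~\cite{G}, an \emph{ample model} consists of a compact complex $n$-manifold $X$, a Hermitian holomorphic line bundle $L\to X$ of curvature $-2i\pi\omega$ with $\omega$ K\"ahler, and a holomorphic vector bundle $E\to X$ of rank $r$, where $1\leq r\leq n$. Thus $[\omega]=c_1(L)$ and $\int_X\omega^n=n!\,\Vol(X)$. We normalize $\omega_{FS}$ so that $[\omega_{FS}]=c_1(\mathcal O(1))$. The zero set of a section $s$ is denoted by $Z(s)$, and $s$ is \emph{transverse} if $ds$ is onto at every point of $Z(s)$. By Serre's theorem, we can fix $b\geq1$ such that $L^j$ and $E\otimes L^j$ are generated by their global sections for all $j\geq b$.

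\begin{theorem}\label{general}
Let $\cL\subset\R^n$ be a compact smooth submanifold of codimension $r$ with trivial normal bundle. There is an integer $m\geq1$, depending only on $\cL$, with the following property. For every ample model, every $d\geq(m+1)b$ and every transverse $s\in H^0(X,E\otimes L^d)$, the manifold $(Z(s),\omega)$ contains
$$\Big\lfloor\frac{d-b}{m}\Big\rfloor^n\int_X\omega^n$$
pairwise disjoint Lagrangian submanifolds diffeomorphic to $\cL$.
\end{theorem}

For large $d$ this number exceeds $cd^n\Vol(X)$, for any $c<n!/m^n$. We thus recover~\cite[Theorem 1.16]{G}, including the fact that $c$ does not depend on the model.

\subsection{Random zero sets in a small ball}

In~\cite{G}, the two theorems above are deduced from a local probabilistic statement. We do not need it, but our deformation argument gives a short proof of it too. An \emph{ample probabilistic model} is an ample model with a Hermitian metric on $E$ and a volume form on $X$. These define an $L^2$ product on $H^0(X,E\otimes L^d)$, hence a Gaussian random section $s$. Let $\B$ be the open unit ball of $\C^n$ and $\omega_0$ the standard symplectic form.

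\begin{theorem}\label{local}
Let $p:\C^n\to\C^r$ be a polynomial map of degree at most $m$, whose differential is onto along $\Sigma:=Z(p)\cap\overline\B$. Let $D=2r\binom{n+m}{n+1}$. There is $c\geq1$ such that, for every ample probabilistic model, there is $d_0$ with the following property. For all $d\geq d_0$, $x\in X$ and $0<\ep\leq1$, with probability at least $\ep^D/c$, there is a smooth embedding $\Phi:\overline\B\to X$ such that
\begin{enumerate}
\item $x\in\Phi(\B)$ and $\Phi^{-1}(Z(s))=\Sigma$;
\item on $T\Sigma$, the form $\Phi^*\omega$ is a positive constant multiple of $\omega_0$;
\item $\Phi$ multiplies the length of each tangent vector by a factor between $\frac{\ep}{c\sqrt d}$ and $\frac{c\ep}{\sqrt d}$.
\end{enumerate}
\end{theorem}

So $\Phi$ sends any compact Lagrangian of $\Sigma$ to a Lagrangian of $Z(s)$ of size comparable to $\ep/\sqrt d$. This is the event of~\cite[Theorem 1.19]{G}. The lower bound there has the form $\exp(-c'/\ep^{D'})$, and it follows from ours since $\ep^D/c\geq\exp(-(D+\log c)/\ep)$.

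\subsection{Ideas of the proofs}

Let $p$ be an equation of degree $m$ for $\cL$, and let $F:X\to\C P^n$ be given by sections of $L^k$. Then $p\circ F$ has degree $mk$, while $F$ has $k^n\int_X\omega^n$ sheets. Putting $\cL$ in a small ball away from the branch locus, we get that many copies of it. They are Lagrangian for $F^*\omega_{FS}$ because $\cL$ is real. The zero set of $p\circ F$ may be singular and $F^*\omega_{FS}$ may be degenerate, but not near these copies, and a single flow removes both defects. The flow is run for a fixed $d$, so that no estimate is required.

The ingredients are classical. The equation $p$ is due to H. Seifert~\cite{S}. For $X=\C P^n$ we build $F$ from Chebyshev polynomials, as Chmutov did to produce nodes. The flow is J. Moser's~\cite{Mo}, in the form of symplectic parallel transport~\cite[Chapter 6]{MS}. Running it on the smooth part of a singular fibre is usual for toric degenerations~\cite{HK}, and perturbing a pulled-back form is usual for symplectic branched coverings~\cite{Au}. The idea of treating one well-chosen hypersurface, and of using real loci as Lagrangians, is in~\cite{G} and~\cite{A}. What we add is the remark that a covering can replace the random construction.

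\paragraph{Organization of the paper.}
Section~\ref{direct} derives Theorems~\ref{main} and~\ref{general} from a deformation statement, which is proved in Section~\ref{deform}. Section~\ref{proba} is devoted to Theorem~\ref{local}.

\section{Proofs of the deterministic theorems}\label{direct}

In this section we admit the following proposition.

\begin{proposition}\label{transport}
Let $(X,\omega)$ be a compact K\"ahler manifold, and let $\omega'$ be a smooth closed semipositive $(1,1)$-form cohomologous to $\omega$. Let $s$ and $s'$ be holomorphic sections of a vector bundle over $X$, with $s$ transverse. Let $K\subset Z(s')$ be a compact submanifold of $X$, at each point of which $ds'$ is onto and $\omega'$ is positive. Then there is an embedding $\phi:K\to Z(s)$ such that $\phi^*\omega=\omega'_{|TK}$.
\end{proposition}

We will also use that $\omega_{FS}$ vanishes on $\R P^n$. This holds because complex conjugation fixes $\R P^n$ pointwise and changes $\omega_{FS}$ into $-\omega_{FS}$.

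\subsection{From a manifold to an equation}

\begin{lemma}[Seifert]\label{seifert}
Let $\cL\subset\R^n$ be a compact smooth submanifold of codimension $r$ with trivial normal bundle. There is $m\geq1$ such that every neighbourhood of $0$ in $\R^n$ contains a submanifold $\cL'$ diffeomorphic to $\cL$, along which some polynomial map $p:\R^n\to\R^r$ of degree at most $m$ vanishes and has surjective differential.
\end{lemma}

\begin{proof}
Identify a closed tubular neighbourhood of $\cL$ with $\{(a,y)\in\cL\times\R^r:|y|\leq1\}$. By the $C^1$ Weierstrass theorem, there is a polynomial map $p$ with $|p-y|\leq\frac12$ and $\|\partial_yp-\id\|\leq\frac12$ on this neighbourhood. For each $a$, the map $y\mapsto y-p(a,y)$ is a contraction of the closed unit ball into its interior. Hence $p(a,\cdot)$ has a unique zero $y(a)$, which is smooth in $a$ by the implicit function theorem. Let $\cL'$ be the graph of $a\mapsto y(a)$ and $m=\deg p$. Replacing $p(x)$ by $p(Rx)$ with $R$ large shrinks $\cL'$ towards $0$ and keeps the degree.
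\end{proof}

The lemma applies to every compact hypersurface of $\R^n$, since each of its components separates $\R^n$ and is therefore two-sided.

\subsection{From one copy to many: the projective space}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m$, $p$ and $\cL'\subset(-1,1)^n$ from Lemma~\ref{seifert}, and let $k=\lfloor d/m\rfloor$. The Chebyshev polynomial $T_k$, defined by $T_k(\cos\theta)=\cos k\theta$, has degree $k$ and maps $k$ disjoint open intervals diffeomorphically onto $(-1,1)$. Hence
$$F(x_1,\dots,x_n):=\big(T_k(x_1),\dots,T_k(x_n)\big)$$
maps $k^n$ disjoint open boxes of $\R^n$ diffeomorphically onto $(-1,1)^n$. The preimage $K$ of $\cL'$ in these boxes consists of $k^n$ disjoint copies of $\cL$. Along $K$, the polynomial $p\circ F$ vanishes and its differential does not.

Since $\deg(p\circ F)\leq mk\leq d$, we can homogenize $p\circ F$ into a section $s'$ of $\mathcal O(d)$. Write $Z=Z(s)$, with $s$ a transverse section of $\mathcal O(d)$. Proposition~\ref{transport}, with $\omega'=\omega=\omega_{FS}$, gives an embedding $\phi:K\to Z$ with $\phi^*\omega_{FS}=\omega_{FS|TK}$. This form is zero because $K\subset\R P^n$. As $\dim K=n-1$, the submanifold $\phi(K)$ is Lagrangian in $Z$.
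\end{proof}

\subsection{From one copy to many: any projective manifold}

\begin{proof}[Proof of Theorem~\ref{general}]
Take $m$ from Lemma~\ref{seifert}, and set $k=\lfloor(d-b)/m\rfloor$ and $j=d-mk$. Both $k$ and $j$ are at least $b$. Since $L^k$ is globally generated and $\dim X=n$, generic sections $\sigma_0,\dots,\sigma_n$ of $L^k$ have no common zero. They define a holomorphic map
$$F=[\sigma_0:\dots:\sigma_n]:X\to\C P^n,\qquad F^*\mathcal O(1)\simeq L^k.$$
Its topological degree is $N:=\int_XF^*\omega_{FS}^n=k^n\int_X\omega^n$. By Sard's theorem, after a linear change of the $\sigma_i$ we may assume that $[1:0:\dots:0]$, the origin of $\C^n\subset\C P^n$, is a regular value. It has exactly $N$ preimages, because holomorphic maps preserve orientation.

Since $E\otimes L^j$ is globally generated, generic sections $e_1,\dots,e_r$ of this bundle form a basis of the fibre at each of these $N$ points. As $X$ is compact, there is then a ball $U\subset\C^n$ around $0$ such that $F^{-1}(U)\to U$ is a trivial covering with $N$ sheets, and $(e_1,\dots,e_r)$ is a frame over $F^{-1}(U)$.

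Now take $p=(p_1,\dots,p_r)$ and $\cL'\subset U\cap\R^n$ from Lemma~\ref{seifert}. Let $P_i$ be the homogenization of $p_i$ in degree $m$, and define
$$K:=F^{-1}(\cL'),\qquad \omega':=\frac1kF^*\omega_{FS},\qquad
s':=\sum_{i=1}^rP_i(\sigma_0,\dots,\sigma_n)\,e_i\in H^0(X,E\otimes L^d).$$
The set $K$ consists of $N$ disjoint copies of $\cL$. Over $F^{-1}(U)$, the section $s'$ reads $p\circ F$ in the frame $(\sigma_0^me_i)_i$, so that along $K$ it vanishes and $ds'$ is onto. The form $\omega'$ is semipositive, it is positive on $F^{-1}(U)$, and its class is $c_1(L)=[\omega]$. It vanishes on $TK$ because $F(K)\subset\R P^n$. By Proposition~\ref{transport}, $K$ embeds in $(Z(s),\omega)$ as an isotropic submanifold. Its dimension is $n-r$, so it is Lagrangian.
\end{proof}

\section{Symplectic deformations}\label{deform}

\subsection{Moser's vector field}

We recall the construction of symplectic parallel transport.

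\begin{lemma}\label{moser}
Let $\Omega_t=\Omega_0+t\,d\alpha$, $t\in[0,1]$, be closed $2$-forms on a manifold $M$. Let $W\subset M\times[0,1]$ be a submanifold on which $t$ is a submersion, and assume that $\Omega_t$ is non-degenerate on each slice $W_t$. Then there is a unique vector field $\xi=\partial_t+v_t$ tangent to $W$, with $v_t$ tangent to $M$, such that
\begin{equation}\label{field}
\forall u\in TW_t,\quad\Omega_t(v_t,u)=-\alpha(u).
\end{equation}
Wherever it is defined, its flow $\phi_t:W_0\to W_t$ satisfies $\phi_t^*\Omega_t=\Omega_{0|TW_0}$.
\end{lemma}

\begin{proof}
At each point, the vectors $\partial_t+v$ tangent to $W$ form an affine space directed by $TW_t$. By non-degeneracy, exactly one of them satisfies~(\ref{field}), and it depends smoothly on the point. Let $\widetilde\Omega$ be the restriction to $W$ of the closed form $\Omega_0+d(t\alpha)=\Omega_t+dt\wedge\alpha$. Equation~(\ref{field}) says that $\widetilde\Omega(\xi,u)=0$ for $u\in TW_t$. Since also $\widetilde\Omega(\xi,\xi)=0$, we have $i_\xi\widetilde\Omega=0$. By Cartan's formula the flow of $\xi$ preserves $\widetilde\Omega$, and $\widetilde\Omega$ restricts to $\Omega_t$ on $W_t$.
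\end{proof}

\subsection{Leaving a singular zero set}

\begin{proof}[Proof of Proposition~\ref{transport}]
Let $\Delta$ be the set of $\lambda\in\C$ such that $(1-\lambda)s'+\lambda s$ is not transverse. It is the image of a closed analytic subset of $X\times\C$ by the proper projection onto $\C$, so it is closed and analytic by Remmert's theorem. As $1\notin\Delta$, it is discrete. Choose a smooth path $\lambda(t)$ from $0$ to $1$ which avoids $\Delta$ for $t>0$, and set
$$s_t:=(1-\lambda(t))s'+\lambda(t)s,\qquad\Omega_t:=(1-t)\omega'+t\omega.$$
For $t>0$, the section $s_t$ is transverse and the form $\Omega_t$ is K\"ahler. Moreover $\Omega_t=\Omega_0+t\,d\alpha$, where $\alpha$ is a primitive of $\omega-\omega'$. Define
$$W:=\big\{(x,t)\in X\times[0,1]:\ s_t(x)=0,\ ds_t(x)\text{ is onto},\ \Omega_t\text{ is positive at }x\big\}.$$
By the implicit function theorem, $W$ is a submanifold on which $t$ is a submersion. Each slice $W_t$ is a complex submanifold on which $\Omega_t$ is positive, so Lemma~\ref{moser} provides a vector field $\xi$ on $W$.

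Since $K$ is a compact subset of $W_0$, the trajectories starting from $K$ exist up to some time $\tau>0$. From then on they lie in
$$W\cap\{t\geq\tau\}=\{(x,t)\in X\times[\tau,1]:s_t(x)=0\},$$
which is compact. Hence they exist up to time $1$. The flow $\phi_1$ embeds $K$ into $W_1=Z(s)$, and $\phi_1^*\omega=\omega'_{|TK}$ by Lemma~\ref{moser}.
\end{proof}

The proofs of Theorems~\ref{main} and~\ref{general} are now complete.

\section{Proof of the local theorem}\label{proba}

In this section $p$, $m$ and $\Sigma$ are as in Theorem~\ref{local}.

\subsection{Stability of the affine model}

\begin{lemma}\label{stable}
There is $\eta>0$ with the following property. If $f:3\B\to\C^r$ is holomorphic, $\alpha$ is a smooth real $1$-form on $3\B$, $\|f-p\|_{C^0}\leq\eta$ and $\|\alpha\|_{C^2}\leq\eta$, then there is a diffeomorphism $\phi$ of $\C^n$ such that
$$\|\phi-\id\|_{C^1}\leq\tfrac12,\qquad\phi^{-1}(Z(f))\cap\overline\B=\Sigma,\qquad\phi^*(\omega_0+d\alpha)=\omega_0\ \text{ on }T\Sigma.$$
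\end{lemma}

\begin{proof}
Fix an open neighbourhood $U$ of $\Sigma$ and a cut-off function $\chi$, equal to $1$ near $\overline U$, with compact support in the part of $2\B$ where $dp$ is onto. Let $f_t=p+t(f-p)$ and $\Omega_t=\omega_0+t\,d\alpha$. By the Cauchy estimates, $f-p=O(\eta)$ in $C^2(2\B)$. So for $\eta$ small, near the support of $\chi$, the map $df_t$ is onto and $\Omega_t$ is non-degenerate on its kernel. There, the linear system
$$df_t(v_t)=p-f,\qquad\Omega_t(v_t,u)=-\alpha(u)\ \text{ for all }u\in\ker df_t$$
has a unique solution $v_t$. The system is $C^1$-close to the fixed invertible one defined by $(dp,\omega_0)$, and its right-hand side is $O(\eta)$ in $C^1$. Hence $\chi v_t=O(\eta)$ in $C^1$, and the flow $\phi_t$ of $\chi v_t$ is $O(\eta)$-close to the identity in $C^1$. Let $\phi=\phi_1$.

For $\eta$ small, the trajectories starting from $U$ stay in the interior of $\{\chi=1\}$, and the first equation gives $f_t\circ\phi_t=p$ on $U$. On the compact set $\overline\B\setminus U$, the function $|p|$ has a positive lower bound, so $f\circ\phi$ does not vanish there for $\eta$ small. This proves the assertion about zero sets. Finally, along $\{f_t=0\}$, the field $\partial_t+v_t$ is that of Lemma~\ref{moser}, which gives the last assertion.
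\end{proof}

\subsection{Prescribing a Taylor polynomial}

For each $x\in X$, choose holomorphic coordinates $z$ centered at $x$ with $\omega=\omega_0$ at $x$, a holomorphic frame $e$ of $L$ with $-\log\|e\|^2=\pi|z|^2+O(|z|^3)$, and a holomorphic frame of $E$ which is orthonormal at $x$. By compactness, this can be done on balls of a fixed radius and with bounds uniform in $x$. The random section $s$ becomes a map with values in $\C^r$.

We use the classical scaling limit of the Bergman kernel, see~\cite{BSZ} for line bundles, and~\cite[Theorem 3.1 and \S 2.5]{BBS} for a twisting bundle and an arbitrary volume form. It states that, for suitable constants $\kappa=\kappa(x,d)>0$, the Gaussian map $G(z):=\kappa\,s(z/\sqrt d)$ satisfies
\begin{equation}\label{bergman}
\E\big[G(z)G(w)^*\big]\underset{d\to\infty}{\longrightarrow}e^{\pi z\cdot\overline w}\,\id_{\C^r},\quad\text{uniformly for }x\in X\text{ and }z,w\in2\B.
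\end{equation}

\begin{proof}[Proof of Theorem~\ref{local}]
Below, the positive constants $C_i$ depend only on $p$ and $m$, and $d$ is larger than some $d_0$ independent of $x$ and $\ep$. Let $\eta$ be given by Lemma~\ref{stable}. Let $\mathcal P$ be the space of polynomial maps $\C^n\to\C^r$ of degree at most $m$, and define
$$Q_\ep:=\big\{q\in\mathcal P:\ \|\ep^{-m}q(\ep\,\cdot)-p\|_{C^0(3\B)}\leq\eta/2\big\}.$$
This set is the image of $Q_1$ by the linear map which multiplies the coefficient of $z^\beta$ by $\ep^{m-|\beta|}$. Hence it is bounded uniformly for $\ep\leq1$. Its volume is $\ep^D\Vol(Q_1)$, because $\sum_{|\beta|\leq m}(m-|\beta|)=\binom{n+m}{n+1}$.

Let $J\in\mathcal P$ be the Taylor polynomial of order $m$ of $G$ at $0$. By~(\ref{bergman}) and Cauchy's formula, the covariance matrix of its coefficients converges to the diagonal matrix with entries $\pi^{|\beta|}/\beta!$. So the density of $J$ is bounded from below on $Q_\ep$, and $\mathbb P[J\in Q_\ep]\geq\ep^D/C_1$.

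By Gaussian regression, $G=A(J)+R$, where $A$ is a deterministic linear map and $R$ is centered and independent of $J$. For the norm of $L^2(\B)$, we get from~(\ref{bergman})
$$\E\|A(J)\|^2+\E\|R\|^2=\E\|G\|^2\leq C_2.$$
As the covariance of $J$ is bounded from below, this gives $\|A\|\leq C_3$. By Markov's inequality and independence, the event
$$\big\{J\in Q_\ep\ \text{ and }\ \|R\|^2\leq2C_2\big\}$$
has probability at least $\ep^D/(2C_1)$. On this event $\|G\|\leq C_4$, so the Cauchy estimates give $|G(z)-J(z)|\leq C_5|z|^{m+1}$ for $|z|\leq\frac12$. Therefore $f(z):=\ep^{-m}G(\ep z)$ satisfies
$$\|f-p\|_{C^0(3\B)}\leq\eta/2+3^{m+1}C_5\,\ep\leq\eta,$$
provided $\ep\leq\ep_0$, where $0<\ep_0\leq\frac16$ depends only on $p$ and $m$.

Let $\delta=\ep/\sqrt d$, and let $\theta:3\B\to X$ send $z$ to the point with coordinates $\delta z$, so that $\theta^{-1}(Z(s))=Z(f)$. The closed form $\delta^{-2}\theta^*\omega-\omega_0$ is $O(d^{-1/2})$ in $C^2(3\B)$. By the homotopy formula of the Poincar\'e lemma, for $d\geq d_0$ it has a primitive $\alpha$ with $\|\alpha\|_{C^2}\leq\eta$. Lemma~\ref{stable} then provides $\phi$, and we set $\Phi:=\theta\circ\phi_{|\overline\B}$.

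Property 1 follows from the lemma and from $|\phi^{-1}(0)|\leq\frac12$. Property 2 holds with the constant $\delta^2$. Property 3 holds because $\|d\phi-\id\|\leq\frac12$ and the K\"ahler metric, pulled back by $\theta$ and divided by $\delta^2$, tends to the Euclidean one. This proves the theorem for $\ep\leq\ep_0$. For an arbitrary $\ep\leq1$, apply this case to $\ep_0\ep$ and enlarge $c$.
\end{proof}

\end{document}
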